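# A short proof that maximization preserves the hierarchically hyperbolic boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbott, Behrstock and Russell proved that maximizing a hierarchically hyperbolic structure does not change its boundary. We give a short proof of a stronger statement: the boundary depends only on those unbounded domains that are orthogonal to another unbounded domain. The proof is symmetric in the two structures, never examines the coned-off space, and needs neither properness nor compactness.

## 1. Introduction

Durham, Hagen and Sisto [DHS] attached a boundary $\partial(X,\mathfrak S)$ to each hierarchically hyperbolic space (HHS), and asked whether it depends on the structure $\mathfrak S$. They showed that for hyperbolic $X$ it is the Gromov boundary [DHS, Theorem 4.3]. Abbott, Behrstock and Russell [ABR, Theorem 4.1 and §4.6] showed that for proper $X$ it is unchanged by the *maximization* procedure of [ABD].

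Theirs is the only proof I know. It puts an auxiliary HHS structure on a coned-off space and applies [DHS, Theorem 4.3] to it. It then proves that hierarchy paths and hierarchical quasiconvexity are invariant, proves three lemmas on boundary projections, and checks continuity in six cases with further subcases. Continuity of the inverse comes from compactness.

A domain $U$ is *unbounded* if its hyperbolic space $\mathcal CU$ has infinite diameter. The *bounded domain dichotomy* says that the remaining $\mathcal CU$ have uniformly bounded diameter. It holds for hierarchically hyperbolic groups, and for the $G$-HHSs of [ABR]. Call an unbounded domain **paired** if it is orthogonal to some unbounded domain, and **solitary** otherwise.

**Theorem A.** *Let $\mathfrak S$ and $\mathfrak T$ be HHS structures with the bounded domain dichotomy on a quasigeodesic space $X$. Suppose they have the same paired domains, with the same hyperbolic spaces, projections and mutual orthogonality. Then the identity of $X$ extends to a homeomorphism*
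$$\Phi\colon X\cup\partial(X,\mathfrak S)\to X\cup\partial(X,\mathfrak T)$$
*that is a simplicial isomorphism between the boundaries. If a group acts on $X$ by automorphisms of both structures, in the same way on the paired domains and their spaces, then $\Phi$ is equivariant.*

**Corollary B** (the main theorem of [ABR], without properness). *These conclusions hold when $\mathfrak S$ has the bounded domain dichotomy and $\mathfrak T$ is its maximization. For a hierarchically hyperbolic group or $G$-HHS, the map $\Phi$ is $G$-equivariant.*

*Proof.* The maximization is the following HHS structure ([ABD, Theorem 3.7], [ABR, §4.1]). A non-maximal domain $W$ is kept, with its space, projection and relations, exactly when some unbounded domain is nested in $W$ and some unbounded domain is orthogonal to $W$. The maximal domain, which is orthogonal to nothing, receives a new space. Dummy domains with one-point spaces are added. So the dichotomy persists, and the paired domains and the group action on them are unchanged. ∎

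What is new is Theorem A and its proof. Besides the axioms, the proof uses only medians, hierarchy paths and the distance formula, all from [BHS]. From [ABR] and [DHS] it takes only definitions.

The idea is that the two structures agree on when a point lies *between* two others (§3), and that betweenness detects convergence in a solitary domain (§4). Continuity then has two short cases (§5).

## 2. Background

### Structures

Fix a basepoint $o\in X$. "Uniform" means depending only on the two structures. We replace each of the uniformly bounded sets $\pi_U(x)$ and $\rho^V_U$ by one of its points, choosing $\pi_U(x)$ in the same way in both structures when $U$ is paired. By (B3) below this does not affect the boundary.

For points of $X$, write $d_U(x,y)$ for the distance between their projections to $\mathcal CU$, and $[x,y]_U$ for a geodesic joining those projections. Put
$$(x|y)^U_z=\tfrac12\big(d_U(x,z)+d_U(z,y)-d_U(x,y)\big).$$
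The axioms give a constant $E\ge1$ for which both structures satisfy the following.

* **(A1)** Each $\mathcal CU$ is geodesic and satisfies $(x|y)_z\ge\min\{(x|w)_z,(w|y)_z\}-E$. If it is bounded, its diameter is at most $E$. Each $\pi_U$ is $(E,E)$-coarsely Lipschitz and $E$-coarsely onto.
* **(A2) Consistency.** If $U\pitchfork V$ and $x\in X$, then $d_U(x,\rho^V_U)\le E$ or $d_V(x,\rho^U_V)\le E$.
* **(A3) Bounded geodesic image, with nested consistency.** Let $V\sqsubsetneq U$. If a geodesic $\alpha\subset\mathcal CU$ misses the closed $E$-ball about $\rho^V_U$, then $\rho^U_V(\alpha)\cup\{\pi_V(x):\pi_U(x)\in\alpha\}$ has diameter at most $E$.
* **(A4) Complexity and large links.** There is a largest domain, and $\sqsubseteq$-chains have at most $E$ elements. Given $W,x,y$, there are at most $Ed_W(x,y)+E$ domains properly nested in $W$ such that each $V\sqsubsetneq W$ with $d_V(x,y)>E$ is nested in one of them.
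* **(A5) Uniqueness.** For each $r$ there is $R$ such that $d(x,y)>R$ implies $d_U(x,y)>r$ for some $U$.

Say that $z$ is **$K$-between** $x$ and $y$ if $(x|y)^U_z\le K$ for every $U$. A **$K$-median** of three points is a point that is $K$-between each two of them. The triangle inequality gives
$$d_U(o,y)\ge (z|y)^U_o\ge d_U(o,z)-K\quad\text{if $z$ is $K$-between $o$ and $y$},\tag{1}$$
$$\big|d_U(z,m)-(x|y)^U_z\big|\le 2K\quad\text{if $m$ is a $K$-median of $x,y,z$}.\tag{2}$$

We need two standard facts.

**(M)** After enlarging $E$, every triple has an $E$-median; this is the coarse median of [BHS, Theorem 7.3]. A $K$-median projects to a coarse centre of the corresponding triangle in each $\mathcal CU$. So by (A5), the distance between two $K$-medians of a triple is bounded in terms of $K$.

**(P)** For each $K$ there is $\lambda\ge E$ with the following property. If $z$ is $K$-between $x$ and $y$, then $z$ belongs to a sequence $x=z_0,\dots,z_N=y$ of points, all $\lambda$-between $x$ and $y$, with
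$$|i-j|/\lambda-\lambda\le d(z_i,z_j)\le\lambda|i-j|.$$

To see (P), recall that any two points are joined by a *hierarchy path*: a uniform quasigeodesic whose projections are uniform unparametrized quasigeodesics [BHS, Theorem 4.4]. Concatenate such paths from $x$ to $z$ and from $z$ to $y$. Points $a$ on the first and $b$ on the second project near $[x,z]_U$ and $[z,y]_U$. Hence, with constants depending only on $K$, both are between $x$ and $y$, and $z$ is between $a$ and $b$. In particular $d_U(a,z)$ and $d_U(z,b)$ exceed $d_U(a,b)$ by at most a constant. The distance formula [BHS, Theorem 4.5] says that, up to additive and multiplicative constants, $d$ is the sum of those $d_U$ that exceed any fixed large threshold. It therefore bounds $d(a,z)+d(z,b)$ linearly in $d(a,b)$, so the concatenation is a quasigeodesic.

### The boundary

We follow [ABR, §3.2]. A *vertex* is a point $\xi\in\partial\mathcal CU$ for some $U$. It is paired or solitary as $U$ is. For $x_n\in X$, write $x_n\leadsto\xi$ if $\pi_U(x_n)\to\xi$.

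Vertices in pairwise orthogonal domains span a simplex, and $\partial(X,\mathfrak S)$ is the resulting complex. Its points are sums $p=\sum_{U\in\operatorname{supp}p}a^p_U\,p_U$ with $p_U\in\partial\mathcal CU$ and positive weights of total $1$. Put $a^p_U=0$ for other $U$. The solitary vertices are exactly the vertices lying in no edge.

For $\xi\in\partial\mathcal CU$ and $W\not\perp U$, the *boundary projection* $\pi_W(\xi)$ is:

* $\xi$, if $W=U$;
* $\rho^U_W$, if $U\sqsubsetneq W$ or $U\pitchfork W$;
* $\rho^U_W(Z)$, if $W\sqsubsetneq U$. Here $Z$ is the union of the uniform quasigeodesic rays from $\rho^W_U$ to $\xi$, with a neighbourhood of $\rho^W_U$ removed so that, by (A3), $\rho^U_W(Z)$ has uniformly bounded diameter.

For a boundary point $q$, the set $\pi_W(q)$ is the union of those $\pi_W(q_U)$ that are defined. It is undefined if none is.

**(B1)** *If $x_n\leadsto\xi\in\partial\mathcal CU$, and $W\pitchfork U$ or $W\sqsubsetneq U$, then $\pi_W(x_n)$ is eventually uniformly close to $\pi_W(\xi)$.* This is (A2), or (A3) applied to geodesics from $\pi_U(x_n)$ to points of $Z$ tending to $\xi$. Consequently, *a sequence can tend to two distinct vertices only if their domains are orthogonal.*

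**(B2)** *If $x_n\leadsto\xi\in\partial\mathcal CU$ and $z_n$ is a $K$-median of $o,x_n,x_{n+1}$, then $z_n\leadsto\xi$.* Indeed, (1) and (2) give $(z_n|x_n)^U_o\ge(x_n|x_{n+1})^U_o-3K$.

Now let $p$ have support $P$, and let $P^\perp$ be the set of domains orthogonal to every member of $P$. A boundary point is *remote* to $p$ if its support misses $P\cup P^\perp$. For $\xi\in\partial\mathcal CU$, let $M(r;\xi)=\{u\in\mathcal CU\cup\partial\mathcal CU:(u|\xi)^U_o>r\}$.

The *basic set* $B_{r,\varepsilon}(p)$ contains a point $z$ that lies in $X$ or is remote exactly when:

* **(a)** $\pi_V(z)$ is defined and lies in $M(r;p_V)$, for all $V\in P$;
* **(b)** $\big|d_W(o,z)/d_V(o,z)-a^p_W/a^p_V\big|<\varepsilon$ for all $V\in P$ and all $W\in P\cup P^\perp$ for which $\pi_W(z)$ is defined;
* **(c)** $\sum_{W\in P^\perp}a^z_W<\varepsilon$, if $z\notin X$.

It contains a non-remote boundary point $z$ exactly when:

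* **(d)** $\sum_{W\notin P}a^z_W<\varepsilon$, and each $V\in P\cap\operatorname{supp}z$ satisfies $z_V\in M(r;p_V)$ and $|a^z_V-a^p_V|<\varepsilon$.

These sets are declared to be the basic neighbourhoods of $p$. Thus a set is open if it meets $X$ in an open set and contains a basic set at each of its points in $\partial(X,\mathfrak S)$.

Write $z_n\to p$ if each basic set at $p$ contains all but finitely many $z_n$. To prove that an extension $\Phi$ of the identity is continuous, it suffices to show that $z_n\to p$ implies $\Phi z_n\to\Phi p$. For then the preimage of a basic set at $\Phi p$ contains some $B_{n,1/n}(p)$, since otherwise we could pick $z_n\in B_{n,1/n}(p)$ outside it.

**(B3)** Along a sequence, conditions (a) and (b) say that $\pi_V(z_n)\to p_V$ and that the ratios converge uniformly in $W$. The denominators then tend to infinity. So *convergence is unaffected if we move projections a uniformly bounded distance, or ignore the bounded domains $W$.*

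## 3. The two structures have the same betweenness

The first lemma concerns a single structure.

**Lemma 1.** *Let $z$ be $E$-between $x$ and $y$. If $(x|w)^U_z>3E$ for some solitary $U$, then $z$ is $3E$-between $w$ and $y$.*

*Proof.* Suppose $(y|w)^V_z>3E$ for some $V$. Then $V$ is unbounded, so $V\not\perp U$. Also $V\ne U$, by hyperbolicity.

In any geodesic space, the triangle inequality gives $d([x,w],[z,y])\ge(x|w)_z-(x|y)_z$. Hence
$$d_U\big([x,w]_U,[z,y]_U\big)>2E\qquad\text{and}\qquad d_V\big([y,w]_V,[z,x]_V\big)>2E.$$

Suppose $V\sqsubsetneq U$. The second inequality gives $d_V(x,w)>E$ and $d_V(z,y)>E$. By (A3), both $[x,w]_U$ and $[z,y]_U$ pass within $E$ of $\rho^V_U$, contradicting the first inequality. The case $U\sqsubsetneq V$ is symmetric.

Suppose $U\pitchfork V$. One of the pairs $\{x,w\}$, $\{z,y\}$ projects more than $E$ away from $\rho^V_U$. One of the pairs $\{y,w\}$, $\{z,x\}$ projects more than $E$ away from $\rho^U_V$. These two pairs share a point, which violates (A2). ∎

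**Proposition 2.** *For each $K$ there is $K'$ such that, if $z$ is $K$-between $x$ and $y$ in $\mathfrak S$, then $z$ is $K'$-between $x$ and $y$ in $\mathfrak T$.*

The proof is the classical argument that contraction implies stability; compare [ABD, Theorem 4.4]. For maximization, related statements are [ABD, Lemma 3.6] and [ABR, §4.2]. A relatively hyperbolic analogue is [FS, Theorem 3.5].

*Proof.* Take $\lambda$ and $z_0,\dots,z_N$ from (P) in $\mathfrak S$. From now on work in $\mathfrak T$. Let $m_i$ be an $E$-median of $x,y,z_i$. A non-solitary domain $V$ is bounded or shared with $\mathfrak S$, so $(x|y)^V_{z_i}\le\lambda$. By (2),
$$d_V(z_i,m_i)\le\lambda+2E\quad\text{for every non-solitary }V.\tag{3}$$

Let $C\ge1$ bound the distance between two $3E$-medians of any triple, and fix an integer $L\ge2\lambda C$. We claim that there is $R\ge C$, depending only on $K$, such that
$$d(z_i,m_i)>R\ \text{ and }\ |i-j|\le L\quad\Longrightarrow\quad d(m_i,m_j)\le C.\tag{4}$$
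Indeed, for large $R$, (A5) gives a domain $U$ with $d_U(z_i,m_i)>E\lambda L+4E$. By (3), $U$ is solitary. Moreover
$$(z_i|z_j)^U_{m_i}\ge d_U(z_i,m_i)-d_U(z_i,z_j)>3E.$$
By Lemma 1, $m_i$ is $3E$-between $z_j$ and $x$, and also between $z_j$ and $y$. So $m_i$ and $m_j$ are both $3E$-medians of $x,y,z_j$. This proves (4).

Call $i$ *good* if $d(z_i,m_i)\le R$. The indices $0$ and $N$ are good, since there $z_i$ is itself a median of $x,y,z_i$. Suppose $s<t$ are consecutive good indices with $t-s>L$. Cut $[s,t]$ at integers into $\lceil(t-s)/L\rceil$ intervals of length at most $L$. Each has an endpoint that is not good, so (4) gives
$$\frac{t-s}{\lambda}-\lambda\le d(z_s,z_t)\le2R+d(m_s,m_t)\le 2R+C+\frac{t-s}{2\lambda}.$$
Thus $t-s$ is bounded in terms of $K$.

It follows that $z$ is boundedly close to some $z_i$ with $i$ good, and hence to $m_i$. Since $m_i$ is $E$-between $x$ and $y$ and projections are coarsely Lipschitz, the result follows. ∎

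## 4. Matching the solitary vertices

The next lemma again concerns a single structure. It is a variant of [DHS, Lemma 3.3], proved by the counting argument of [BHS, Lemma 2.5].

**Lemma 3.** *Let $(z_k)$ be an unbounded sequence in $X$. Suppose each $z_k$ is $K$-between $o$ and $z_n$ for all sufficiently large $n$. Then $(z_k)$ has unbounded projection to some domain.*

*Proof.* Suppose that $\ell(V)=\sup_kd_V(o,z_k)$ is finite for all $V$. Call $V$ *big* if $\ell(V)>K+E$. By (A5), $\ell$ is unbounded, so there are infinitely many big domains. By (1), each big $V$ has $d_V(o,z_n)>E$ for all large $n$.

Choose a $\sqsubseteq$-minimal $W$ in which infinitely many big domains are nested. Let $\mathcal M$ be the set of maximal elements among the big domains properly nested in $W$. By minimality of $W$, the set $\mathcal M$ is infinite. So the cardinality of $\mathcal M_n=\{V\in\mathcal M:d_V(o,z_n)>E\}$ tends to infinity.

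Put $D=\max\{\ell(W),K+E\}$ and consider a domain $Y\sqsubseteq W$. If no member of $\mathcal M$ is properly nested in $Y$, then at most one member of $\mathcal M_n$ is nested in $Y$. Otherwise, maximality gives $Y\notin\mathcal M$ and $\ell(Y)\le D$. Then (A4) distributes the members of $\mathcal M_n$ nested in $Y$ among at most $ED+E$ domains properly nested in $Y$. Starting at $W$ and descending at most $E$ times, we get $|\mathcal M_n|\le(ED+E)^E$ for every $n$, a contradiction. ∎

**Proposition 4.** *There is a bijection $\xi\mapsto\xi'$ from the solitary vertices of $\mathfrak S$ to those of $\mathfrak T$ such that $y_n\leadsto\xi$ if and only if $y_n\leadsto\xi'$.*

*Proof.* Let $\xi\in\partial\mathcal CU$ be solitary in $\mathfrak S$. Choose $x_k\leadsto\xi$, and pass to a subsequence with
$$(x_{k+1}|\xi)^U_o>d_U(o,x_k)+10E.$$
Let $z_k$ be an $E$-median of $o,x_k,x_{k+1}$ in $\mathfrak S$. Then $z_k\leadsto\xi$ by (B2), and $d_U(o,z_k)\le d_U(o,x_k)+E$ by (1).

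Take any sequence $y_n\leadsto\xi$. For fixed $k$ and large $n$,
$$(x_{k+1}|y_n)^U_{z_k}\ge(x_{k+1}|y_n)^U_o-d_U(o,z_k)>3E.$$
By Lemma 1, $z_k$ is then $3E$-between $o$ and $y_n$ in $\mathfrak S$. Proposition 2 gives a uniform $K$ such that
$$\text{each $z_k$ is $K$-between $o$ and $y_n$ in $\mathfrak T$ for all large $n$.}\tag{5}$$

Taking $y_n=z_n$ in (5), Lemma 3 provides $U'\in\mathfrak T$ with $\sup_kd_{U'}(o,z_k)=\infty$. For an arbitrary $y_n\leadsto\xi$, statements (5), (1) and (A1) give
$$\liminf_{m,n\to\infty}\,(y_m|y_n)^{U'}_o\ge d_{U'}(o,z_k)-K-E\quad\text{for every }k.$$
So $y_n\leadsto\xi'$ for some $\xi'\in\partial\mathcal CU'$. Interleaving two sequences shows that $\xi'$ does not depend on $(y_n)$.

If $U'$ were paired, it would be an unbounded domain of $\mathfrak S$ other than $U$, and (B1) would give $U'\perp U$. Since $U$ is solitary, $\xi'$ must be solitary.

By symmetry, there is a solitary vertex $\xi''$ of $\mathfrak S$ such that $y_n\leadsto\xi'$ implies $y_n\leadsto\xi''$. By (B1), $\xi''=\xi$. The same holds starting from $\mathfrak T$, so the two constructions are mutually inverse. ∎

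Put $\xi'=\xi$ for paired vertices. Define $\Phi$ to be the identity on $X$, and set
$$\Phi\Big(\sum a_i\xi_i\Big)=\sum a_i\xi_i'.$$
The paired vertices span the same complex in both structures, and solitary vertices lie in no edge. So $\Phi$ is a **simplicial isomorphism** between the boundaries.

Let $g$ be an element of a group acting as in Theorem A. It commutes with $\Phi$ on paired vertices by hypothesis. If $\xi$ is solitary, choose $x_n\leadsto\xi$. Automorphisms coarsely commute with projections, so $gx_n$ tends to both of the solitary vertices $g(\xi')$ and $(g\xi)'$. These are equal by (B1). So $\Phi$ is **equivariant**.

## 5. Continuity

Boundary projections in both structures can be read off from the same points of $X$.

**Lemma 5.** *Let $\xi\in\partial\mathcal CU$ be any vertex of $\mathfrak S$. There is a sequence $z_n\leadsto\xi$ such that, for each $W\ne U$ with $W\not\perp U$, the point $\pi_W(z_n)$ is eventually uniformly close to $\pi_W(\xi)$. The same sequence has these properties for $\xi'\in\partial\mathcal CU'$ in $\mathfrak T$.*

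*Proof.* Choose $x_n\leadsto\xi$, so that also $x_n\leadsto\xi'$. Pass to a subsequence along which $d_U(x_n,x_{n+1})$ and $d_{U'}(x_n,x_{n+1})$ tend to infinity. By Proposition 2, there are points $z_n$ that are $K$-medians of $o,x_n,x_{n+1}$ in both structures, with $K$ uniform. The situation is now symmetric, so we argue in $\mathfrak S$.

By (B2), $z_n\leadsto\xi$. By (M), it remains to see that $\pi_W(\xi)$ is eventually uniformly close to all three sides of the triangle $o,x_n,x_{n+1}$ in $\mathcal CW$. If $U\sqsubsetneq W$, this follows from (A3). Otherwise, (B1) shows that $\pi_W(\xi)$ is close to two of the corners. ∎

*End of the proof of Theorem A.* Exchanging the structures replaces $\Phi$ by $\Phi^{-1}$. So it suffices to show that $z_n\to p$ implies $\Phi z_n\to\Phi p$, where $p$ is a boundary point and $z_n\in X\cup\partial(X,\mathfrak S)$.

**Case 1: $p$ is not a solitary vertex.** Then $\Phi p=p$. The unbounded members of $P\cup P^\perp$ are paired, and are the same in both structures.

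For a boundary point $z$, either $\Phi z=z$, or $z$ and $\Phi z$ are solitary vertices. In the latter case both are remote to $p$ and have no weight on $P^\perp$. So $\Phi$ preserves remoteness and conditions (c) and (d).

Now let $W$ be paired and let $z$ be any point. Then $\pi_W(z)$ in $\mathfrak S$ and $\pi_W(\Phi z)$ in $\mathfrak T$ are both undefined, or equal, or at uniformly bounded Hausdorff distance. This is the hypothesis if $z\in X$, and otherwise follows from Lemma 5 applied to each vertex of $z$. By (B3), $\Phi z_n\to\Phi p$.

**Case 2: $p\in\partial\mathcal CU$ is solitary.** Then $\pi_U$ is defined everywhere, $P^\perp$ contains only bounded domains, and the non-remote boundary points are those of $\partial\mathcal CU$. So $z_n\to p$ means exactly that $\pi_U(z_n)\to p$. The same holds in $\mathfrak T$ for $\Phi p=p'\in\partial\mathcal CU'$.

The projection of a boundary point is the union of the projections of its vertices. We may therefore assume that each $z_n$ is a point of $X$ or a vertex.

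If $z_n\in X$, put $y_n=z_n$. Otherwise, take $y_n\in X$ far along the sequence that Lemma 5 provides for $z_n$. Then $\pi_U(y_n)$ is uniformly close to $\pi_U(z_n)$ or, when $z_n\in\partial\mathcal CU$, has Gromov product at least $n$ with it at $o$. We can arrange the same for $\pi_{U'}(y_n)$ and $\pi_{U'}(\Phi z_n)$. By Proposition 4,
$$\pi_U(z_n)\to p\ \Longrightarrow\ y_n\leadsto p\ \Longrightarrow\ y_n\leadsto p'\ \Longrightarrow\ \pi_{U'}(\Phi z_n)\to p'.$$
Hence $\Phi z_n\to\Phi p$. ∎

## 6. Two remarks on the definition

The proof does not depend on these remarks.

**Remoteness.** In [DHS], a point $q$ is remote if its support misses $P$ and each member of $P$ is non-orthogonal to some member of $\operatorname{supp}q$. This condition also depends only on supports and orthogonality. It agrees with the one above whenever $p$ or $q$ is solitary. So the proof applies to that convention too.

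**Why compactness is avoided.** One might try to shorten §5 by testing only sequences in $X$ and quoting compactness [DHS, Theorem 3.4]. That would require properness. Also, with condition (b) exactly as printed in [ABR], a sequence in a proper space need not have a convergent subsequence.

For example, take $F(a,b)\times\mathbb Z$. Let the unbounded domains be the cosets of $\langle a\rangle$ in $F(a,b)$, the Cayley graph $W$ of $F(a,b)$ with these cosets coned off, and the factor $T=\mathbb Z$. The sequence $x_n=(b^na^{n^3},n^2)$ has bounded projection to each coset, so any subsequential limit is supported in $\{W,T\}$. The support cannot contain $W$, because $d_T(o,x_n)/d_W(o,x_n)\to\infty$. It cannot be $\{T\}$, because the coset $Q_n=b^n\langle a\rangle$ is orthogonal to $T$ and $d_{Q_n}(o,x_n)/d_T(o,x_n)\to\infty$.

Our proof compares the basic sets directly in both directions, so this issue does not arise.

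## References

[ABD] C. Abbott, J. Behrstock, M. G. Durham, *Largest acylindrical actions and stability in hierarchically hyperbolic groups*, with an appendix by D. Berlyne and J. Russell, Trans. Amer. Math. Soc. Ser. B 8 (2021); arXiv:1705.06219.

[ABR] C. Abbott, J. Behrstock, J. Russell, *Structure invariant properties of the hierarchically hyperbolic boundary*, arXiv:2208.07930.

[BHS] J. Behrstock, M. Hagen, A. Sisto, *Hierarchically hyperbolic spaces II: Combination theorems and the distance formula*, Pacific J. Math. 299 (2019), 257–338.

[DHS] M. G. Durham, M. Hagen, A. Sisto, *Boundaries and automorphisms of hierarchically hyperbolic spaces*, Geom. Topol. 21 (2017), 3659–3758.

[FS] E. Fioravanti, A. Sisto, *On uniqueness of coarse median structures*, arXiv:2502.13865.
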